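\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}
\title{On K-equivalent maps of simple type up to dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duo Li's classification, in dimension at most $5$, of the K-equivalent maps that one blowup resolves. We also reprove, in every dimension, his criterion for standard and twisted Mukai flops. We use neither Mori theory nor any earlier classification of varieties with two projective bundle structures. An example shows that standard flops over a surface must be understood \'etale locally on the base.
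\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We work over $\mathbb C$. Varieties are irreducible, smooth and projective unless otherwise stated. A \emph{projective bundle} is the bundle $\P(\cE)$ of lines in a vector bundle $\cE$. A \emph{$\P^m$ fibration} is a smooth projective morphism with fibres $\P^m$. It is a projective bundle \'etale locally on the base, and globally if the base is a curve, by Tsen's theorem.

Following Li \cite{Li}, a birational map $\theta:X\dashrightarrow X^+$ is of \textbf{simple type} if it is not an isomorphism and $\theta=\varphi^+\circ\varphi^{-1}$, where
$$X\xleftarrow{\ \varphi\ }\widetilde X\xrightarrow{\ \varphi^+\ }X^+$$
are blowups along smooth subvarieties $P\subset X$ and $P^+\subset X^+$ with $\varphi^*K_X=\varphi^{+*}K_{X^+}$. The two blowups have the same exceptional divisor $E$ (Lemma \ref{common}). Write $N=N_{P/X}$. Three kinds of such maps concern us. In each, $E$ maps to $P$ and $P^+$ by the two projections.

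\medskip
1. \emph{Standard flop over $C$.} Here $\pi:P=\P(\cE)\to C$ and $P^+=\P(\cE^+)\to C$ are projective bundles of the same relative dimension, $E=P\times_CP^+$, and $N\simeq\pi^*\cE^+\otimes\cO(-1)$.

\medskip
2. \emph{Twisted Mukai flop over $C$.} Here $\pi:P=\P(\cE)\to C$ and $P^+=\P(\cE^\vee)$ are dual bundles, $E\subset P\times_CP^+$ is the incidence divisor, and $N\simeq\Omega_{P/C}\otimes\pi^*\mathcal L$ for a line bundle $\mathcal L$ on $C$.

\medskip
3. \emph{Abuaf flop} (\cite{Se}, \cite[Example 3.8]{Li}). Here $P=\P(V)$ for a symplectic vector space $V$ of dimension $4$, $P^+$ is the quadric of Lagrangian planes in $V$, and $E$ is the variety of isotropic flags $U_1\subset U_2$. Moreover $N\simeq\mathscr N(-2)$, where $\mathscr N=U_1^\perp/U_1$ is the null-correlation bundle.

\begin{remark}\label{etale}
We call $\theta$ a standard flop \emph{\'etale locally over $C$} if $P$ and $P^+$ are $\P^m$ fibrations over $C$, $E=P\times_CP^+$, and description 1 holds over an \'etale covering of $C$. This notion is needed in one case. If standard flops are required to come from vector bundles on all of $C$, as in the arXiv version of \cite{Li}, the classification fails for $\dim X=5$ and $\dim C=2$; see Example \ref{brauer}. At that point \cite[Lemma 3.5]{Li} invokes \cite[Theorem 1.3]{HN}, which provides a projective bundle only locally on the base.
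\end{remark}

With this necessary qualification, the following is \cite[Theorem 1.2]{Li}.

\begin{theorem}\label{main}
Let $\theta$ be of simple type with $\dim X\le5$. Then one of the following holds.
\begin{enumerate}
\item $\theta$ is a standard flop or a twisted Mukai flop, over a point or a curve.
\item $\dim X=5$ and $\theta$ is a standard flop \'etale locally over a surface $C$. It is a standard flop over $C$ exactly when $P\to C$ is a projective bundle.
\item $\theta$ or $\theta^{-1}$ is an Abuaf flop.
\end{enumerate}
\end{theorem}

Li's proof rests on the classification theorems of Sato \cite{Sa}, Occhetta--Wi\'sniewski \cite{OW} and Watanabe \cite{W}, on Lazarsfeld's theorem on images of projective space \cite{La}, and on results of Kanemitsu \cite{K1} and H\"oring--Novelli \cite{HN} on extremal contractions. Later work proves more, by longer routes. Kanemitsu \cite{K2} reaches dimension $8$. He constructs $C$ through the Chow variety, proves that the quotient map is smooth, and applies classifications of Fano bundles. Rampazzo and Zhang \cite{RZ} treat all dimensions, taking the low-dimensional cases from \cite{K2}. In codimension two one can also describe $E$ by the theorem of Grojnowski and Shepherd-Barron \cite{GS}, which extends \cite{OSWW} and uses the cohomology of Bott--Samelson varieties and the normality of Schubert varieties.

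The proof below uses none of these results. Besides textbook algebraic geometry, it needs two classical theorems.

\smallskip
\noindent\textbf{Reeb stability} (see \cite[Section 2]{HV}, \cite[Theorem 28]{KST}). \emph{If the leaves of a regular holomorphic foliation on a projective manifold are compact and simply connected, they are the fibres of a smooth morphism onto a projective manifold.} (The holonomy is trivial, so the map to the leaf space is a submersion of complex manifolds. The leaf space is projective because it maps injectively to the Hilbert scheme.)

\smallskip
\noindent\textbf{Kobayashi--Ochiai} \cite{KO}. \emph{Let $H$ be an ample divisor on a threefold $Y$. If $-K_Y\equiv4H$, then $(Y,H)\simeq(\P^3,\cO(1))$. If $-K_Y\equiv3H$, then $(Y,H)\simeq(Q^3,\cO(1))$, where $Q^3\subset\P^4$ is a smooth quadric.}

\smallskip
Section 2 proves Li's criterion (Theorem \ref{criterion}). Two short computations in the cohomology ring of $E$ replace the theorems of Lazarsfeld and Sato. Section 3 treats codimension two, where a count of reflections taken from \cite{OSWW,GS} leaves three numerical cases. The main simplification is Lemma \ref{leaves}. In two of the cases it obtains the base $C$, the smoothness of $P\to C$ and the fibres together, from one degree count on a line. In the third case $\cO_E(-E)$ supplies the hyperplane class of $\P^3$.

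\section{Proof of the criterion}

We begin with Li's observation \cite[Lemma 2.1]{Li}, argued as in \cite{K2}.

\begin{lemma}\label{common}
The centres $P$ and $P^+$ have the same codimension $r\ge2$, and the blowups have the same exceptional divisor $E$. No curve is contracted by both $p=\varphi|_E$ and $q=\varphi^+|_E$.
\end{lemma}

\begin{proof}
Let $r,r^+$ be the codimensions and $E,E^+$ the exceptional divisors. K-equivalence gives $(r-1)E\sim(r^+-1)E^+$. An effective exceptional divisor is the only member of its linear system, so these divisors are equal. They are nonzero because $\theta$ is not an isomorphism. The curves contracted by $\varphi$ are all numerically proportional, and likewise for $\varphi^+$. If one curve were contracted by both maps, they would therefore contract the same curves, and $\theta$ would be an isomorphism by the rigidity lemma.
\end{proof}

The line bundle $L=\cO_E(-E)$ is $\cO(1)$ on the fibres of both $p$ and $q$, and $N=(p_*L)^\vee$.

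For the next two lemmas, $E$ may be any variety with two $\P^{r-1}$ bundle structures $p:E\to P$ and $q:E\to P^+$, $r\ge2$, that contract no common curve. Put $n=\dim P=\dim P^+$. Since $p$ is finite on the fibres of $q$, we have $n\ge r-1$. Let $f$ and $g$ be the classes of lines in fibres of $p$ and of $q$ respectively. They are linearly independent. Set
$$A=-K_{E/P},\qquad B=-K_{E/P^+},\qquad a=-A\cdot g,\qquad b=-B\cdot f.$$
Then $A\cdot f=B\cdot g=r$. As $-K_E$ has degree $r$ on both $f$ and $g$,
\begin{equation}\label{degree}
-p^*K_P\cdot g=r+a,\qquad -q^*K_{P^+}\cdot f=r+b.
\end{equation}
The ring $H^*(E,\Q)$ is free over $H^*(P,\Q)$ with basis $1,A,\dots,A^{r-1}$. If $E=\P(W)$, then $A=rc_1(\cO(1))+p^*c_1(W)$. So Grothendieck's relation, written in terms of $A$, has no term in $A^{r-1}$:
\begin{equation}\label{relation}
A^r+\delta_2A^{r-2}+\dots+\delta_r=0,\qquad\delta_i\in p^*H^{2i}(P,\Q).
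\end{equation}
The same holds for $B$ and $q$.

\begin{lemma}\label{product}
If $n=r-1$, then $P\simeq P^+\simeq\P^{n}$ and $E=P\times P^+$.
\end{lemma}

\begin{proof}
Let $\eta$ be the pullback of an ample rational class on $P^+$, scaled so that $\eta\cdot f=r$. Then $\eta=A+\mu$ with $\mu\in p^*H^2(P,\Q)$. By \eqref{relation}, the coefficient of $A^{r-1}$ in $\eta^r$ is $r\mu$. But $\eta^r=0$, since $r>n$. Hence $A=\eta$ and $a=0$.

Let $G\simeq\P^n$ be a fibre of $q$. By \eqref{degree}, the ramification divisor of the finite surjection $G\to P$ has degree $a=0$, so this map is \'etale. Its degree divides $\chi(\cO_G)=1$. Thus every fibre of $q$ maps isomorphically to $P$, and $E=P\times P^+$. Finally $P^+$ is isomorphic to a fibre of $p$.
\end{proof}

The next lemma is the part of \cite[Theorem A]{Sa} that we need. Comparing the two presentations of the cohomology ring is a customary device here; compare \cite[Section 2.4]{RZ}.

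\begin{lemma}\label{hyperplane}
If $P\simeq P^+\simeq\P^n$ and $n\ge r$, then $n=r$, and each of $p,q$ embeds the fibres of the other as hyperplanes.
\end{lemma}

\begin{proof}
Put $s=n+1-r\ge1$, $d=p^*\cO(1)\cdot g$ and $d^+=q^*\cO(1)\cdot f$. We must show that $s=d=d^+=1$. By \eqref{degree},
\begin{equation}\label{lower}
a=(n+1)d-r\ge s,\qquad b=(n+1)d^+-r\ge s.
\end{equation}
Let $\xi,\eta\in H^2(E,\Q)$ be the classes pulled back from $P$ and $P^+$ with $\xi\cdot g=\eta\cdot f=1$. Then $A=r\eta-a\xi$ and $B=r\xi-b\eta$. By \eqref{relation},
$$H^*(E,\Q)=\Q[\xi,\eta]/(\xi^{n+1},\Phi),\qquad\Phi=\eta^r-a\xi\eta^{r-1}+\cdots.$$
Since $r\le n$, the form $\Phi$ is the only relation of degree $r$ up to a scalar. So it is proportional to the relation $\xi^r-b\eta\xi^{r-1}+\cdots$ given by $q$. Writing $\Phi=\prod_{i=1}^r(\eta-z_i\xi)$ over $\mathbb C$, we get
$$z_i\ne0,\qquad\sum z_i=a,\qquad\sum z_i^{-1}=b.$$

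As $\eta^{n+1}$ vanishes on $E$, the form $\Phi$ divides $\eta^{n+1}-c\xi^{n+1}$ for some $c$, and $c=z_1^{n+1}\ne0$. Thus the $z_i$ are $r$ distinct roots of $z^{n+1}=c$. Let $w_1,\dots,w_s$ be the others. All the roots sum to zero, and so do their inverses. Hence
$$ab=\sum_{j,k=1}^s w_j/w_k.$$
The $w_j$ are distinct and have equal modulus. So $ab\le s^2$, with equality only if $s=1$. Now \eqref{lower} gives $s=d=d^+=1$.
\end{proof}

We can now prove Li's criterion \cite[Theorem 2.6]{Li}. The use of a bilinear form is his.

\begin{theorem}\label{criterion}
Let $\theta$ be of simple type, in any dimension. Suppose that $\pi:P=\P(\cE)\to C$ and $\pi^+:P^+=\P(\cE^+)\to C$ are projective bundles with $\pi p=\pi^+q$. Then $\theta$ is a standard flop or a twisted Mukai flop over $C$. The relative dimension of $\pi$ is $r-1$ in the first case and $r$ in the second.
\end{theorem}

\begin{proof}
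Apply Lemmas \ref{product} and \ref{hyperplane} to the fibres of $E\to C$. The relative dimension of $\pi$ is $r-1$ or $r$. In the first case $E=P\times_CP^+$, and we put $W=\pi^*\cE^+$.

In the second case $(p,q)$ embeds $E$ in $P\times_CP^+$ as a divisor of relative bidegree $(1,1)$. Its equation is a bilinear form on $\cE\times\cE^+$ with values in a line bundle on $C$. The form is nondegenerate at every point, because a vector of $\cE$ in its kernel would give a fibre of $p$ of dimension $r$. After twisting $\cE^+$ we therefore have $\cE^+=\cE^\vee$, and $E$ is the incidence divisor. Put $W=\ker(\pi^*\cE^\vee\to\cO(1))=\Omega_{P/C}(1)$.

In both cases $E=\P(W)$ with hyperplane bundle $q^*\cO(1)$, and $p_*g$ is the class of a line in a fibre of $\pi$. Since $L\cdot f=L\cdot g=1$, there is a line bundle $\mathcal L$ on $C$ with
$$L\simeq q^*\cO(1)\otimes p^*\bigl(\cO(1)\otimes\pi^*\mathcal L^{-1}\bigr).$$
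Hence $N=(p_*L)^\vee\simeq W(-1)\otimes\pi^*\mathcal L$. This is the required normal bundle, once we replace $\cE^+$ by $\cE^+\otimes\mathcal L$ in the first case.
\end{proof}

\begin{remark}\label{local}
The proof involves only $E,P,P^+$ and $L$, and does not need $C$ to be complete. So if $\pi$ and $\pi^+$ are merely $\P^m$ fibrations, the conclusion holds over an \'etale covering of $C$. If moreover $\pi$ is a projective bundle, then so is $\pi^+$. Indeed $L\otimes p^*\cO(-1)$ has degree $0$ on $g$ and degree $1$ on $f$, so it descends to a relative $\cO(1)$ on $P^+$.
\end{remark}

\section{Classification when $\dim X\le5$}

Suppose that $\dim X=n+r\le5$. If $r\ge3$, the inequality $n\ge r-1$ forces $(n,r)=(2,3)$, a case covered by Lemma \ref{product}. In the three lemmas below we therefore assume that $r=2$ and $n\le3$.

On a fibre $G\simeq\P^1$ of $q$, the bundle $T_E$ is an extension of a trivial bundle by $T_G=\cO(2)$, so it is globally generated. Passing to a quotient and using \eqref{degree}, we see that
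\begin{equation}\label{free}
p^*T_P|_G\ \text{ is globally generated, of degree }2+a.
\end{equation}
This bundle receives a nonzero map from $T_G$, so $a\ge0$. Likewise $b\ge0$. Replacing $\theta$ by $\theta^{-1}$ if necessary, we assume $a\ge b$.

The first lemma specialises the reflection argument of \cite[Section 2]{OSWW}, in the form given in \cite[Section 3]{GS}.

\begin{lemma}\label{pairs}
The pair $(a,b)$ is $(0,0)$, $(1,1)$ or $(2,1)$. In the last case $P$ and $P^+$ are threefolds of Picard number one.
\end{lemma}

\begin{proof}
Consider the nonzero polynomial $v(D)=D^{n+1}$ on $N^1(E)_{\mathbb R}$. Call $\gamma\in N_1(E)_{\mathbb R}$ a \emph{root} if the linear form $D\mapsto D\cdot\gamma$ divides $v$. There are at most $n+1\le4$ pairwise non-proportional roots.

Write $D=\mu+tA$, where $\mu$ comes from $P$ and $2t=D\cdot f$. By \eqref{relation}, $A^2$ comes from $P$, which has dimension $n$. So $v(D)$ is odd in $t$. Thus $f$ is a root, and $v$ changes sign under $D\mapsto D-(D\cdot f)A$. The transposed map $\sigma(\gamma)=\gamma-(A\cdot\gamma)f$ therefore preserves the set of roots. Likewise $g$ is a root, and $\tau(\gamma)=\gamma-(B\cdot\gamma)g$ preserves the set of roots.

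If $a=0$, then $b=0$. Let $a>0$, and consider the roots
$$f,\qquad g,\qquad\sigma g=af+g,\qquad\tau\sigma g=af+(ab-1)g.$$
If $b=0$, add $\sigma\tau\sigma g=-(2af+g)$ to the list. If $ab\ge3$, add $\tau f=f+bg$, and note that $1/a<(ab-1)/a<b$. Either way we get five pairwise non-proportional roots, which is impossible. Hence $ab$ is $1$ or $2$.

For $(a,b)=(2,1)$ the displayed roots are $f$, $g$, $2f+g$ and $2f+g+(ab-2)g=2f+g$. Together with $\tau f=f+g$ they give four pairwise non-proportional roots. So $n=3$, and $v(D)$ depends only on $D\cdot f$ and $D\cdot g$. Suppose that $D\cdot f=D\cdot g=0$, and let $M$ be ample. Then $v(M+tD)$ is constant in $t$, so $M^3D=M^2D^2=0$, and $D\equiv0$ by the Hodge index theorem. Therefore $\rho(E)=2$.
\end{proof}

The next proof starts from the ruled surface swept out by the fibres of $q$ along a fibre of $p$, which also appears in \cite{OSWW,GS}. Contracting a section to obtain a projective space goes back to Mori \cite{Mo}. The positive part of the tangent bundle along a rational curve is a familiar tool from the theory of minimal rational curves.

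\begin{lemma}\label{leaves}
Suppose that $a=b\le1$, and put $m=a+1$. Then there are $\P^m$ fibrations $\pi:P\to C$ and $\pi^+:P^+\to C$ with $\pi p=\pi^+q$.
\end{lemma}

\begin{proof}
\emph{Step 1: a projective space through each point.} Fix $x\in P$, and let $F=p^{-1}(x)$ and $S=F\times_{P^+}E$. The surface $S$ is ruled over $F\simeq\P^1$, and its ruling over $e\in F$ is the fibre of $q$ through $e$. The diagonal section $\Delta$ has $\Delta^2=B\cdot f=-b$. The map $S\to E\to P$ contracts $\Delta$ to $x$ and contracts no ruling.

If $b=0$, then $S=\P^1\times\P^1$ and $\Delta$ is a fibre of the second projection. If $b=1$, then $S$ is the blowup of a point of $\P^2$, with exceptional curve $\Delta$. In both cases we obtain a morphism $S\to\P^m$ that contracts $\Delta$ to a point $o$ and maps the rulings isomorphically onto the lines through $o$. By rigidity, $S\to P$ factors through a morphism
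$$u_x:\P^m\to P,\qquad u_x(o)=x,$$
which is nonconstant and hence finite. The restrictions of $u_x$ to the lines through $o$ are exactly the restrictions of $p$ to the fibres of $q$ that meet $F$.

\emph{Step 2: $u_x$ is an immersion.} Let $\ell$ be a line through $o$ containing a point where $du_x$ is injective. Then
$$du_x:T_{\P^m}|_\ell\longrightarrow u_x^*T_P|_\ell$$
is an injection of sheaves. Both sides have degree $m+1$, and the target is globally generated, by \eqref{free}. So the cokernel is a globally generated sheaf of degree zero on $\P^1$, that is, a trivial vector bundle. Hence $du_x$ is injective at every point of $\ell$, and in particular at $o$. One such line exists, because $u_x$ is finite. Since $du_x$ is injective at $o$, the argument then applies to every line through $o$. Thus $u_x$ is an immersion, and on every fibre $G$ of $q$ we have an exact sequence
\begin{equation}\label{sequence}
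0\to T_{\P^m}|_\ell\to p^*T_P|_G\to\cO_G^{\,n-m}\to0.
\end{equation}

\emph{Step 3: the images are the leaves of a foliation.} The first term of \eqref{sequence} is ample. It is therefore the common kernel of all maps $p^*T_P|_G\to\cO_G$, so it depends only on $G$, and these maps form a space of dimension $n-m$. By Grauert's theorem, these kernels are the restrictions of the subbundle
$$\mathcal G=\ker\bigl(p^*T_P\to q^*(q_*p^*\Omega_P)^\vee\bigr).$$
For every $e\in p^{-1}(x)$ we have $\mathcal G_e=du_x(T_o\P^m)$, independently of $e$. So $\mathcal G=p^*\mathcal F$ for a subbundle $\mathcal F\subset T_P$ of rank $m$. Now \eqref{sequence} says that
$$du_x(T_z\P^m)=\mathcal F_{u_x(z)}\qquad\text{for all }z\in\P^m.$$
Thus $\mathcal F$ has an integral manifold through every point, so it is integrable, and $u_x$ is a local isomorphism to the leaf $Z$ through $x$. Since $\P^m$ is compact, $Z$ is compact and $u_x:\P^m\to Z$ is a finite \'etale cover. Its degree divides $\chi(\cO_{\P^m})=1$. So every leaf is a $\P^m$, and Reeb stability gives a $\P^m$ fibration $\pi:P\to C$.

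Each fibre of $q$ maps into a leaf, and the leaf through $x$ is the union of the images of the fibres of $q$ that meet $p^{-1}(x)$. Hence two points of $E$ lie in the same fibre of $\pi p$ exactly when a chain of fibres of $p$ and $q$ joins them. This condition is symmetric in $p$ and $q$. The same construction on $P^+$ therefore yields $\pi^+$ with the same base, and $\pi p=\pi^+q$.
\end{proof}

\begin{lemma}\label{abuaf}
If $(a,b)=(2,1)$, then $\theta$ is an Abuaf flop.
\end{lemma}

\begin{proof}
We write line bundles additively. The degrees of $A$, $B$ and $L$ on $(f,g)$ are $(2,-2)$, $(-1,2)$ and $(1,1)$. So $L-A-B$ has degrees $(0,1)$ and $A+B$ has degrees $(1,0)$. Hence
$$L-A-B=p^*H,\qquad A+B=q^*H^+$$
for line bundles $H$ on $P$ and $H^+$ on $P^+$. By Lemma \ref{pairs} and \eqref{degree}, these are ample, $-K_P\equiv4H$ and $-K_{P^+}\equiv3H^+$. By Kobayashi--Ochiai, $P=\P(V)$ with $\dim V=4$ and $P^+=Q^3$, with hyperplane bundles $H$ and $H^+$.

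As $p^*H\cdot g=1$, the fibres of $q$ embed in $P$ as lines. So $E$ is the pullback of the universal line by a morphism $\psi$ from $P^+$ to the Pl\"ucker quadric $\mathrm{Gr}(2,V)\subset\P^5$. The relative Euler sequence gives $B=2p^*H-q^*\psi^*\cO(1)$. Taking degrees on $f$, we find $\psi^*\cO(1)=H^+$, so $\psi$ is finite. Since $h^0(H^+)=5$, its image lies in a hyperplane section of $\mathrm{Gr}(2,V)$. Such a section is an irreducible threefold spanning its hyperplane. So it equals the image, and $\psi$ is the embedding given by the complete system $|H^+|$. Thus $P^+$ is a smooth hyperplane section of $\mathrm{Gr}(2,V)$, that is, the variety of Lagrangian planes of a symplectic form on $V$.

Therefore $E=\P(\mathscr N)$ is the variety of isotropic flags $U_1\subset U_2$. The dual of $L=p^*H+q^*H^+$ is $U_1\otimes\det U_2=(U_2/U_1)\otimes U_1^{\otimes2}$, the tautological subbundle of $p^*\mathscr N(-2)$. Hence $N=(p_*L)^\vee\simeq\mathscr N(-2)$.
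\end{proof}

Before concluding we justify Remark \ref{etale}. The example is not needed for the proof. It puts the fibre product of \cite[Remark 3.4]{Li} into the usual projective local model of a flop (compare \cite[Section 4]{K2}).

\begin{example}\label{brauer}
Let $C=\mathbb C^2/\Lambda$ be an abelian surface. Products of classes in $H^1(C,\Z/2)=\mathrm{Hom}(\Lambda,\Z/2)$ span $H^2(C,\Z/2)\simeq(\Z/2)^6$, while $\rho(C)\le4$. So some product $\alpha\beta$ is not the reduction of a divisor class. Let $\lambda\in\Lambda$ act on $\P^1$ by $\iota^{\alpha(\lambda)}\kappa^{\beta(\lambda)}$, where $\iota(z)=-z$ and $\kappa(z)=1/z$, and put
$$P=(\mathbb C^2\times\P^1)/\Lambda\longrightarrow C.$$
This $\P^1$ fibration is projective, being a free finite quotient of $(\mathbb C^2/2\Lambda)\times\P^1$. It is the sphere bundle of a sum of three real line bundles with classes $\alpha$, $\beta$ and $\alpha+\beta$. Its second Stiefel--Whitney class is thus $\alpha\beta+(\alpha+\beta)^2=\alpha\beta$. For $\P(\cE)$ that class is $c_1(\cE)$ modulo $2$. Hence $P\to C$ is not a projective bundle.

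Let $E=P\times_CP$, with projections $p$ and $q$, and let $L$ be the line bundle of the diagonal. It has degree one on the fibres of both projections. So $E=\P(N)=\P(N^+)$, where $N=(p_*L)^\vee$ and $N^+=(q_*L)^\vee$. Consider the fivefolds
$$X=\P_P(N\oplus\cO),\qquad X^+=\P_P(N^+\oplus\cO).$$
The blowup of either along its section $\P(\cO)$ is $\P_E(L^{-1}\oplus\cO)$, with the same exceptional divisor $\P_E(\cO)\simeq E$. Both centres have codimension two, and $p$ and $q$ have different fibres. So $\theta:X\dashrightarrow X^+$ is of simple type.

The centre $P$ is the indeterminacy locus of $\theta$, so it is determined by $\theta$. Its only rational curves are the fibres over $C$. It is therefore not a quadric, and it is not a projective bundle of positive relative dimension over any base. Thus neither $\theta$ nor its inverse has one of the global forms 1--3 of the introduction.
\end{example}

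\begin{proof}[Proof of Theorem \ref{main}]
If $r\ge3$, then $n=r-1$, and $\theta$ is a standard flop over a point by Lemma \ref{product} and Theorem \ref{criterion}. Let $r=2$ and apply Lemma \ref{pairs}. If $a\ne b$, then $\theta$ or $\theta^{-1}$ is an Abuaf flop by Lemma \ref{abuaf}. Otherwise Lemma \ref{leaves} gives $\P^m$ fibrations over a base $C$ of dimension $n-m\le2$. If $\dim C\le1$, they are projective bundles, and Theorem \ref{criterion} gives case (1). If $\dim C=2$, then $n=3$ and $m=1=r-1$, and Remark \ref{local} gives case (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{GS} I. Grojnowski, N. I. Shepherd-Barron: \emph{Recognizing flag varieties and reductive groups.} arXiv:2509.03504.
\bibitem{HN} A. H\"oring, C. Novelli: \emph{Mori contractions of maximal length.} Publ. Res. Inst. Math. Sci. 49 (2013), 215--228.
\bibitem{HV} J.-M. Hwang, E. Viehweg: \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold.} arXiv:0812.2714.
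\bibitem{K1} A. Kanemitsu: \emph{Fano 5-folds with nef tangent bundles.} arXiv:1503.04579.
\bibitem{K2} A. Kanemitsu: \emph{Mukai pairs and simple $K$-equivalence.} arXiv:1812.05392.
\bibitem{KST} S. Kebekus, L. Sol\'a Conde, M. Toma: \emph{Rationally connected foliations after Bogomolov and McQuillan.} arXiv:math/0505222.
\bibitem{KO} S. Kobayashi, T. Ochiai: \emph{Characterizations of complex projective spaces and hyperquadrics.} J. Math. Kyoto Univ. 13 (1973), 31--47.
\bibitem{La} R. Lazarsfeld: \emph{Some applications of the theory of positive vector bundles.} In: Complete intersections, Lecture Notes in Math. 1092, Springer, 1984, 29--61.
\bibitem{Li} D. Li: \emph{On certain K-equivalent birational maps.} arXiv:1701.04054.
\bibitem{Mo} S. Mori: \emph{Projective manifolds with ample tangent bundles.} Ann. of Math. 110 (1979), 593--606.
\bibitem{OSWW} G. Occhetta, L. E. Sol\'a Conde, K. Watanabe, J. A. Wi\'sniewski: \emph{Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties.} arXiv:1407.3658.
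\bibitem{OW} G. Occhetta, J. A. Wi\'sniewski: \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties.} Math. Z. 241 (2002), 35--44.
\bibitem{RZ} M. Rampazzo, N. Zhang: \emph{A classification of simple K-equivalences by roof type.} arXiv:2612.40882.
\bibitem{Sa} E. Sato: \emph{Varieties which have two projective space bundle structures.} J. Math. Kyoto Univ. 25 (1985), 445--457.
\bibitem{Se} E. Segal: \emph{A new 5-fold flop and derived equivalence.} Bull. Lond. Math. Soc. 48 (2016), 533--538.
\bibitem{W} K. Watanabe: \emph{$\P^1$-bundles admitting another smooth morphism of relative dimension one.} J. Algebra 414 (2014), 105--119.
\end{thebibliography}
\end{document}
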